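\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\jx}{\langle x\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\claim}[2]{\par\medskip\noindent{\bf #1}\ {\em #2}\par\medskip}

\begin{document}

\title{Breaking of integrable deformations in nonlinear geometrical optics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is proved that under the dispersionless Veselov-Novikov equation, and under every higher flow of its hierarchy, a nonconstant refractive index becomes singular at a finite distance if initially $n\geq1$ and $n=1$ outside a disc. No smallness, symmetry or genericity is assumed. The breaking distance is bounded explicitly in terms of the deflection of a single ray, and the bound is $O(\epsilon^{-2})$ for data of size $\epsilon$. It applies to all localized deformations of the plane eikonal equation, polynomial or not, which are nonlinear at infinity. If the initial index takes values below $1$, it is shown that the solution of the dispersionless Veselov-Novikov equation cannot remain both smooth and bounded.
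\end{abstract}

Dispersionless integrable equations in $2+1$ dimensions describe waves whose steepening is opposed by diffraction alone. An optical example is due to Konopelchenko and Moro \cite{KM}. They found that in certain nonlinear media the plane eikonal equation is deformed along the third axis, that polynomial deformations lead to the dispersionless Veselov-Novikov (dVN) hierarchy of \cite{Krichever,KMA}, and that the integral of the squared refractive index is conserved. Later work developed the model and the dressing method \cite{KM2,MK}, and produced reductions, exact solutions, symmetries and conservation laws \cite{BKM}-\cite{VBP}.

These results do not tell whether a localized index can be deformed indefinitely. In one dimension the dVN equation reduces to the Hopf equation (see also \cite{KM3}), whose solutions break but are not localized in the plane. For the dispersionless Kadomtsev-Petviashvili (dKP) equation, breaking of localized data has been described by a formal inverse spectral transform and by asymptotic and numerical methods \cite{MS1}-\cite{GKE}. For two-dimensional quasilinear wave equations it has been proved for small nondegenerate data \cite{Alinhac}. We know of no such theorem for the dVN equation, where a disturbance spreads at once over the whole plane and no domain of dependence is available.

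The purpose of this letter is to prove that every optically dense inclusion in a uniform background breaks, under each higher flow of the hierarchy and under nonpolynomial deformations as well. The proof sets two facts against each other. A deformation preserves the intersections between light rays, and this forbids certain triples of rays to pass through one point. On the other hand, the conserved integral of \cite{KM} keeps the plane waves close to those of the uniform medium, where such triples do occur. The first fact is of the kind used for closed geodesics by Angenent \cite{Angenent}. The second is inspired by the use of distance functions and volume in boundary rigidity \cite{BI,Ivanov}.

\medskip
The system derived in \cite{KM} is
\begin{equation}\label{system}
|\nabla S|=n(x,\xi),\qquad S_\xi=\varphi(x,\xi;\nabla S),
\end{equation}
where $x=(x_1,x_2)$ and $\xi$ is the slow variable along the third axis. We write $e_\vartheta=(\cos\vartheta,\sin\vartheta)$ and $\jx=(1+|x|^2)^{1/2}$, and $\perp$ denotes rotation by $+\pi/2$. Since $\nabla S=ne_\vartheta$, we regard $\varphi$ as a function of $(x,\vartheta,\xi)$. At fixed $\xi$ the rays, parametrized by Euclidean length $\ell$, obey
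\begin{equation}\label{rays}
\frac{dx}{d\ell}=e_\vartheta,\qquad \frac{d}{d\ell}(ne_\vartheta)=\nabla n .
\end{equation}
In these variables the compatibility condition of (\ref{system}) is
\begin{equation}\label{comp}
n_\xi=\frac{d\varphi}{d\ell}\equiv e_\vartheta\cdot\nabla\varphi+\frac{e_\vartheta^\perp\cdot\nabla n}{n}\,\varphi_\vartheta .
\end{equation}

A {\em localized deformation} on $0\leq\xi\leq T$ is a smooth solution $(n,\varphi)$ of (\ref{comp}) with $n>0$ and
\begin{equation}\label{loc}
\begin{aligned}
|n-1|+|\nabla n|&\leq C\jx^{-2-\kappa},\\
|\varphi-\varphi_\infty|+|\varphi_\vartheta-\varphi_\infty'|+|\nabla\varphi|&\leq C\jx^{-1-\kappa}
\end{aligned}
\end{equation}
for some $C,\kappa>0$ and some smooth periodic function $\varphi_\infty(\vartheta)$. We put
\[
\psi=\varphi_\infty'+\varphi_\infty''' .
\]
This function vanishes identically only when the law $S_\xi=\varphi$ is, at infinity, affine in $\nabla S$. Multiplying (\ref{comp}) by $n$ and integrating over $\vartheta$ gives $2\pi nn_\xi=\dv\big(n\int\varphi e_\vartheta\,d\vartheta\big)$. The flux is constant up to $O(\jx^{-1-\kappa})$, so
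\begin{equation}\label{mass}
M=\int(n^2-1)\,dx
\end{equation}
does not depend on $\xi$.

The initial index $n_0$ will always be a {\em lens}: a smooth, positive, nonconstant function equal to $1$ for $|x|\geq R$. Consider a ray of the lens which comes from infinity in the direction $\theta_-$ and leaves in the direction $\theta_+$, with $0<|\theta_+-\theta_-|<\pi$. It {\em turns right} if $\theta_+<\theta_-$, and left otherwise. A closed interval $J$ of length $\delta>0$, lying strictly between $\theta_-$ and $\theta_+$, is a {\em critical arc} if the ray turns right and $\psi>0$ on $J$, or if it turns left and $\psi<0$ on $J$. We put $\mu=\min_J|\psi|$. The main result is the following.

\claim{(A)}{Let $n_0\geq1$ be a lens and let $\psi\not\equiv0$. Then critical arcs exist. For each of them, every localized deformation of $n_0$ on $0\leq\xi\leq T$ satisfies
\begin{equation}\label{main}
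T\leq\frac1\mu\max\left\{\frac{120\,R}{\delta^{2}},\ \frac{700\,M^{1/2}}{\delta^{5/2}}\right\}.
\end{equation}}

The constants in (\ref{loc}) do not enter (\ref{main}). Negative $\xi$ are covered by the change $(\xi,\varphi)\to(-\xi,-\varphi)$. The reflection $x_2\to-x_2$ exchanges right and left and replaces $\psi(\vartheta)$ by $-\psi(-\vartheta)$, so in proving (\ref{main}) we may assume that the ray turns right. We will deduce (A) from four properties, the first of which concerns the lens alone.

\claim{1)}{A critical arc exists if $n_0\geq1$ and $\psi\not\equiv0$. It exists for an arbitrary lens if the zeros of $\psi$ are isolated.}

Let $2R+W_\theta(s)$ be the least optical length $\int n_0\,d\ell$ of a path from the line $x\cdot e_\theta=-R$ to the point $Re_\theta+se_\theta^\perp$. The function $W_\theta$ is Lipschitz and vanishes for large $|s|$. A minimizing path is a ray with $\theta_-=\theta$ and $|\theta_+-\theta|<\pi/2$. By the first variation formula, $\sin(\theta_+-\theta)=W_\theta'(s)$ wherever the derivative exists. If $W_\theta\not\equiv0$, the derivative takes both signs, so rays with $\theta_-=\theta$ turn both ways. If also $\psi(\theta)\neq0$, one of them has a critical arc close to $\theta$.

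For $n_0\geq1$, the quantity $W_\theta(s)=\min\int(n_0-\cos(\vartheta-\theta))\,d\ell$ vanishes only if $n_0=1$ on the line $x\cdot e_\theta^\perp=s$. Hence $W_\theta\not\equiv0$ for every $\theta$, which proves the first assertion.

If the second assertion fails, then $W_\theta\equiv0$ for all $\theta$, by continuity. The optical distance between two points $y,y'$ of the circle $|x|=R$ is then at least $|y'-y|$, since a shorter path, prolonged along the line $yy'$, would make some $W_\theta$ negative. For $|s|<R$, the minimizing ray has direction $\theta$ at both ends. If it enters the disc at $y$ and leaves at $y'$, its optical length between these points is $(y'-y)\cdot e_\theta$. So $y'-y$ is parallel to $e_\theta$, and the optical distance equals $|y'-y|$. Every chord arises in this way. A compact Riemannian surface with the boundary distances of a Euclidean disc is isometric to that disc \cite{Gromov,Croke}. Therefore the metric $n_0^2|dx|^2$ is flat, that is, $\log n_0$ is harmonic. It has compact support, so $n_0\equiv1$, which is excluded.

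\medskip
Let us now see how a deformation moves the rays. The Hamiltonian system $\dot x=-\varphi_p$, $\dot p=\nabla\varphi$, with $\varphi=\varphi(x,\arg p,\xi)$ and $\xi$ as time, preserves the relation $|p|=n$. This is exactly the content of (\ref{comp}). On the surface $p=ne_\vartheta$ the system reads
\begin{equation}\label{flow}
\dot x=-n^{-1}\varphi_\vartheta\,e_\vartheta^\perp,\qquad
\dot\vartheta=n^{-1}e_\vartheta^\perp\cdot\nabla\varphi .
\end{equation}
The right-hand sides are bounded, so the flow exists on $[0,T]$ and displaces points by a bounded amount. The flow is canonical, and rays are the characteristic curves of the surface $|p|=n$. Hence it maps the oriented rays of $n_0$ bijectively onto those of $n(\cdot,\xi)$.

For the quantity $m=n\,x\cdot e_\vartheta^\perp$ one finds
\begin{equation}\label{m}
\frac{dm}{d\ell}=x\cdot(\nabla n)^\perp,\qquad
\dot m=-\varphi_\vartheta+x\cdot(\nabla\varphi)^\perp .
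\end{equation}
We say that a ray has {\em incoming data} $(\theta,s)$ if
\begin{equation}\label{data}
|x|\to\infty,\qquad\vartheta\to\theta,\qquad m+\xi\varphi_\infty'(\theta)\to s
\qquad(\ell\to-\infty).
\end{equation}
By (\ref{loc}), (\ref{flow}) and (\ref{m}), the flow and its inverse preserve incoming data. At $\xi=0$, a ray with $|s|>R$ is the straight line $x\cdot e_\theta^\perp=s$.

\claim{2)}{Let $J$ be a critical arc of a ray $\gamma$ turning right. For no $\xi\in[0,T]$ is there a point common to three rays whose incoming data satisfy
\[
\theta_1<\theta_2<\theta_3,\quad\theta_i\in J,\qquad s_1>R,\quad s_2<-R,\quad s_3>R .
\]}

Indeed, at $\xi=0$ three such rays are straight lines $L_1,L_2,L_3$. The ray $\gamma$ consists of an arc in the disc and two half-lines. For $\theta\in J$ we have $\theta_+<\theta<\theta_-$, so along $\gamma$ the function $x\cdot e_\theta^\perp$ is at most $R$ and tends to $-\infty$ at both ends. In the disc it is at least $-R$. Thus $\gamma$ misses $L_1$ and $L_3$ and meets $L_2$.

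Let $\tau_1,\tau_3,\tau_0$ be the values of the length parameter on $L_2$ at its intersections with $L_1$, with $L_3$, and at one of its intersections with $\gamma$. Along $L_2$ the function $x\cdot e_{\theta_1}^\perp$ increases and $x\cdot e_{\theta_3}^\perp$ decreases. Hence
\begin{equation}\label{order}
\tau_3<\tau_0<\tau_1 .
\end{equation}

Now transport the four parametrized curves by (\ref{flow}). Their eight ends go to infinity in distinct directions and the displacements are bounded, so the parameters of all mutual intersections stay in a compact set. These intersections are transversal, because two rays tangent at a point coincide up to orientation. By the implicit function theorem, the intersections move continuously and are neither created nor destroyed. In particular, $\gamma$ remains disjoint from $L_1$ and $L_3$. So $\tau_0$ never equals $\tau_1$ or $\tau_3$, and (\ref{order}) persists. Since $L_2$ meets each of $L_1,L_3$ only once, a common point would give $\tau_1=\tau_3$. This proves 2).

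\medskip
To find rays through a given point we use plane waves. Let $d(y,y')$ be the optical distance at a given $\xi$, and call a ray which realizes it a minimizer. Since $n$ is bounded above and below, a minimizer has length at most $Cr$ between its first and last visits to the disc $|x|\leq r$. Summation over dyadic rings shows that along any minimizer
\begin{equation}\label{tail}
\int_{|x|\geq r}\jx^{-1-\kappa}\,d\ell\leq C(1+r)^{-\kappa}.
\end{equation}
This has three consequences, all uniform on $[0,T]$. First, by (\ref{rays}) and (\ref{m}), $\vartheta$ and $m$ vary by at most $C(1+r)^{-\kappa}$ outside that disc. Second, both $d(y,y')$ and the Euclidean length of the minimizer differ from $|y'-y|$ by at most $C$. Third, the initial direction of the minimizer approaches that of $y'-y$ as $|y|$ and $|y'-y|$ tend to infinity, since otherwise a long, almost straight initial piece would give an unbounded excess of length. The same holds at the other end.

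For $e=e_\theta$ we define
\begin{equation}\label{wc}
\begin{aligned}
w_\theta(x)&=\lim_{\Lambda\to\infty}\big[d(-\Lambda e,x)-\Lambda\big]-x\cdot e,\\
c(\theta)&=\lim_{\Lambda,\Lambda'\to\infty}\big[\Lambda+\Lambda'-d(-\Lambda e,\Lambda'e)\big].
\end{aligned}
\end{equation}
The brackets are bounded. By the triangle inequality they are monotone in $\Lambda$ and $\Lambda'$, up to tails of the integral of $|n-1|$ along the axis, so the limits exist. The limits do not change if the axis is moved sideways by $se^\perp$, because the segment from $-2\Lambda e$ to $-\Lambda e+se^\perp$ has optical length $\Lambda+o(1)$.

The plane wave, or Busemann function, $x\cdot e+w_\theta$ is $1$-Lipschitz with respect to $d$, and it grows at unit rate along a limit of minimizers ending at any given point. Hence
\begin{equation}\label{eik}
|e+\nabla w_\theta|=n\quad\text{almost everywhere}.
\end{equation}
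Comparison with straight paths gives $c\geq0$ and
\begin{equation}\label{wbound}
-c(\theta)-\int_0^\infty|n(x+\ell e)-1|\,d\ell\ \leq\ w_\theta(x)\ \leq\ \int_{-\infty}^0|n(x+\ell e)-1|\,d\ell .
\end{equation}
Moreover,
\begin{equation}\label{ends}
\lim_{\ell\to-\infty}w_\theta(x+\ell e)=0,\qquad
\lim_{\ell\to+\infty}w_\theta(x+\ell e)=-c(\theta).
\end{equation}
The second limit follows from (\ref{wc}). For the first, a minimizer from $x-\Lambda e$ to $x+\ell e$ has bounded excess of length, so its points $y$ satisfy $y\cdot e\leq x\cdot e+\ell+C$. By (\ref{tail}), the integral of $|n-1|$ along it tends to zero as $\ell\to-\infty$.

The number $c(\theta)$ does not depend on $\xi$. Indeed, $d(-\Lambda e,\Lambda e)$ is Lipschitz in $\xi$, and its derivative, where it exists, is $\int n_\xi\,d\ell$ along a minimizer. By (\ref{comp}) this is the difference of the values of $\varphi$ at the two ends. Both values tend to $\varphi_\infty(\theta)$ as $\Lambda\to\infty$, uniformly in $\xi$. If $n_0\geq1$, then $c\leq0$ at $\xi=0$. Thus
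\begin{equation}\label{czero}
n_0\geq1\quad\Longrightarrow\quad c\equiv0\ \text{ for all }\xi\in[0,T],
\end{equation}
although the inequality $n\geq1$ itself need not persist.

The dependence of the plane waves on $\theta$ detects the rays through $x$.

\claim{3)}{The function $f(\theta)=x\cdot e_\theta+\xi\varphi_\infty(\theta)+w_\theta(x)$ is continuous. For $\alpha<\beta$ there are rays through $x$ with incoming data $(\theta,s)$ and $(\theta',s')$ such that $\theta,\theta'\in[\alpha,\beta]$ and
\[
s'\leq\frac{f(\beta)-f(\alpha)}{\beta-\alpha}\leq s .
\]}

The function $f$ is the limit of $f_\Lambda(\theta)=d(-\Lambda e_\theta,x)-\Lambda+\xi\varphi_\infty(\theta)$. By the first variation formula, $f_\Lambda'=m+\xi\varphi_\infty'(\theta)$ almost everywhere, with $m$ taken at the initial point of a minimizer from $-\Lambda e_\theta$ to $x$. By (\ref{tail}), $|m|\leq C\jx$, so the $f_\Lambda$ are uniformly Lipschitz.

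Choose $\theta_\Lambda\in[\alpha,\beta]$ at which $f_\Lambda'$ is at least its mean over this interval. Pass to a subsequence along which $\theta_\Lambda$, $f_\Lambda'(\theta_\Lambda)$ and the direction of the minimizer at $x$ converge, and call the first two limits $\theta$ and $s$. The minimizers converge to a ray through $x$, which escapes to infinity backwards. At a large length $\ell$ before $x$, the values of $\vartheta$ and $m$ on each minimizer differ from their initial values by $O(\ell^{-\kappa})$, uniformly in $\Lambda$. The initial directions tend to $\theta$. Hence the limit ray has incoming data $(\theta,s)$. The other ray is found in the same way.

\medskip
The last property is an a priori estimate. It involves no bound on $n$ or its derivatives, and it takes the place of a finite speed of propagation.

\claim{4)}{If $c\equiv0$, then for all $\theta$, $\xi$ and $t>0$
\begin{equation}\label{weak}
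\operatorname{area}\{x:\ |w_\theta(x)|>t\}\leq\frac{32\,M^3}{t^4}.
\end{equation}}

Put $v=n^2-1$. Equation (\ref{eik}) says that
\begin{equation}\label{v}
v=|\nabla w_\theta|^2+2e_\theta\cdot\nabla w_\theta .
\end{equation}
By (\ref{ends}), $v$ and $|\nabla w_\theta|^2$ have equal integrals over almost every line parallel to $e_\theta$. Hence $\int|\nabla w_\theta|^2dx=M$, and the Fourier transform $\hat v(k)=\int e^{-ik\cdot x}v\,dx$ agrees with that of $|\nabla w_\theta|^2$ when $k\cdot e_\theta=0$. Since $\theta$ is arbitrary,
\begin{equation}\label{vhat}
|\hat v(k)|\leq M\quad\text{for all }k .
\end{equation}
In particular $M>0$.

Now fix $\theta$, write $w=w_\theta$, and take the first axis along $e_\theta$. Away from $k=0$ the transform $\hat w$ is a function, and (\ref{v}), (\ref{vhat}) give
\begin{equation}\label{what}
|k_1\hat w|\leq M,\qquad\int|k|^2|\hat w|^2dk=4\pi^2M .
\end{equation}
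For $b>0$ let $Q$ be the rectangle $|k_1|\leq Mb^3$, $|k_2|\leq b$. On the part of $Q$ where $|k_1|\leq Mbk_2^2$, the integral of $k_2^{-2}$ equals $4Mb^2$. By the Cauchy-Schwarz inequality, the integral of $|\hat w|$ over this part is at most $4\pi Mb$. Over the rest of $Q$ it is at most
\[
\int_{-b}^{b}2M\log(b^2/k_2^2)\,dk_2=8Mb .
\]
Let $w'$ and $w''$ be the inverse transforms of the restrictions of the function $\hat w$ to $Q$ and to its complement. Then $w'$ is continuous and vanishes at infinity, and
\[
\|w'\|_{L^\infty}\leq\frac{4\pi+8}{4\pi^2}\,Mb\leq Mb,\qquad
\|w''\|_{L^2}^2\leq\frac{M}{b^2}+\frac{2b}{4\pi^2}\,\frac{2M^2}{Mb^3}\leq\frac{2M}{b^2}.
\]
The difference $w-w'-w''$ has its transform supported at the origin, so it is a polynomial. This polynomial is zero, since by (\ref{wbound}) $w\to0$ as $|x_2|\to\infty$, uniformly in $x_1$. By Chebyshev's inequality, the set $|w|>2Mb$ has area at most $2/(Mb^4)$. The choice $b=t/(2M)$ gives (\ref{weak}).

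\medskip
We are ready to derive (\ref{main}). Let $\xi>0$ and $h=\delta/3<\pi/3$, and let $\alpha_0<\alpha_1<\alpha_2<\alpha_3$ divide $J$ into three equal parts. Put
\[
g(\theta)=x\cdot e_\theta+\xi\varphi_\infty(\theta),\qquad\Delta_j(x)=g(\alpha_j)-g(\alpha_{j-1}).
\]
Since $g'+g'''=\xi\psi$, the combination $K=\Delta_1+\Delta_3-2\Delta_2\cos h$ does not depend on $x$, and
\begin{equation}\label{K}
K=\xi\int_{\alpha_1}^{\alpha_2}\!\int_{-h}^{h}\sin(h-|t|)\,\psi(\theta+t)\,dt\,d\theta
\geq2\xi\mu h(1-\cos h)\geq\tfrac{9}{10}\,\xi\mu h^3 .
\end{equation}
Consider the parallelogram $Y$ on which $\Delta_1$ and $\Delta_3$ both lie between $K/6$ and $K/3$. On it $\Delta_2\leq-K/6$. The affine map $x\mapsto(\Delta_1,\Delta_3)$ has Jacobian $4\sin^2(h/2)\sin2h\leq2h^3$, so
\begin{equation}\label{area}
\operatorname{area}Y\geq\frac{K^2}{72h^3}.
\end{equation}

Suppose that $K>12Rh$ and that at some $x\in Y$ all four numbers $|w_{\alpha_j}(x)|$ are at most $K/24$. Then the difference quotients of $f$ over the three parts of $J$ are, in order, greater than $R$, less than $-R$ and greater than $R$. By continuity this remains true on three slightly shorter, disjoint intervals. Property 3) then supplies three rays through $x$ which property 2) forbids. Thus, for any lens with a critical arc,
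\begin{equation}\label{cover}
K>12Rh\quad\Longrightarrow\quad Y\subset\bigcup_{j=0}^{3}\{x:\ |w_{\alpha_j}(x)|>K/24\}.
\end{equation}
When $c\equiv0$, this inclusion together with (\ref{weak}) and (\ref{area}) gives
\[
K^6\leq72\cdot128\cdot24^4M^3h^3<39^6M^3h^3 .
\]
So $K\leq\max\{12Rh,\,39(Mh)^{1/2}\}$ in either case. By (\ref{K}) with $\xi=T$ and $h=\delta/3$, this implies (\ref{main}). In view of 1) and (\ref{czero}), statement (A) is proved.

\medskip
To apply (A) to the dVN hierarchy, we must show that its Cauchy problem produces localized deformations. We first recall the flows, using the customary generating series (cf.\ \cite{KMA,KM,CC}). Put
\[
u=n^2=1+v,\qquad z=x_1+ix_2,\qquad D=2\partial_z,\qquad P=ne^{-i\vartheta},
\]
and let $B=\partial_{\bar z}^{-1}\partial_z$ be the Fourier multiplier $(k_1-ik_2)/(k_1+ik_2)$. Define formal series
\[
P(\lambda)=\lambda+\sum_{j\geq1}p_j\lambda^{1-2j},\qquad
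\frac{u}{P(\lambda)}=\sum_{j\geq1}q_j\lambda^{1-2j}
\]
by the recursion $p_1=Bv$ and $p_j=Bq_j$ for $j\geq2$. Then $\bar DP(\lambda)=D(u/P(\lambda))$. On functions of $x$ and $P$ the operator $2n\,d/d\ell$ acts as
\[
X=\frac uP\,D+P\bar D+(Du)\,\partial_P ,
\]
and the preceding identity says that the inverse series $\lambda(P)$ satisfies $X\lambda=0$.

Let $\Omega$ be an odd polynomial with constant complex coefficients. Split $\Omega(\lambda(P))$ into the part $\Omega_+=\sum_{j\geq1}a_jP^{2j-1}$ and the part $\Omega_-$ with negative powers. In the equality $X\Omega_+=-X\Omega_-$, the left side has no negative powers of $P$ and the right side no positive ones. Hence $X\Omega_+=D(a_1u)$. Condition (\ref{comp}) with $\varphi=\re\Omega_+$ therefore becomes
\begin{equation}\label{hier}
u_\xi=(a_1u)_z+(\bar a_1u)_{\bar z}.
\end{equation}
These are the flows of the hierarchy and their linear combinations. One has $\varphi_\infty=\re\Omega(e^{-i\vartheta})$, so $\psi\not\equiv0$ exactly when $\deg\Omega\geq3$. The choice $\Omega=\lambda^3$ gives $\psi=24\sin3\vartheta$ and the dVN equation
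\begin{equation}\label{dVN}
u_\xi=(Vu)_z+(\bar Vu)_{\bar z},\qquad V=-3Bv .
\end{equation}

Let $A$ stand for any real, even Fourier multiplier which is homogeneous of degree zero and smooth away from the origin. Such operators are self-adjoint and preserve real functions, and $B=A_1-iA_2$ with $A_1,A_2$ of this type. We use two classical facts.
By Calder\'on's theorem \cite{Calderon}, the commutators $[A,b]\partial_j$ and $[\partial_jA,b]$ have norm at most $C\|\nabla b\|_{L^\infty}$ in $L^2$. Also, $A$ is bounded in $L^2$ with any Muckenhoupt weight \cite{Stein}. This includes $\jx^\nu$ for $0\leq\nu<2$, and $\min(\jx,\Lambda)$ uniformly in $\Lambda\geq1$.

Equation (\ref{hier}) has the form $v_\xi=\dv F(v)$. The components of $F$ are linear combinations of {\em monomials}, that is, expressions built from copies of $v$ by products and operators $A$. As a function of one of these copies, a monomial is an operator $\mathcal T=b_0Ab_1\cdots Ab_r$, where the $A$'s may differ and the $b_i$ are bounded and Lipschitz if $v\in H^3$. Applying Calder\'on's theorem repeatedly, one finds that both $\partial_j\mathcal T$ and $-(\partial_j\mathcal T)^*$ differ from $b_0\cdots b_r\,\partial_jA\cdots A$ by a bounded operator. Hence
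\begin{equation}\label{skew}
|(\phi,\partial_j\mathcal T\phi)_{L^2}|\leq C(\|v\|_{H^3})\,\|\phi\|_{L^2}^2 .
\end{equation}

Apply $\partial^\alpha$ to the equation, where $|\alpha|\leq N$ and $N\geq4$. The terms $\partial_j\mathcal T\partial^\alpha v$ are controlled by (\ref{skew}). In each remaining term the copies of $v$ carry derivatives of orders $j_1\geq j_2\geq\dots$, with $j_2\geq1$ and $\sum j_i\leq N+1$. Since $H^2$ is an algebra contained in $L^\infty$, the $L^2$ norm of such a term is at most $C\|v\|_{H^{j_1}}\prod_{i\geq2}\|v\|_{H^{j_i+2}}$. Considering separately $j_1\geq3$ and $j_1\leq2$, one sees that
\[
(j_1-3)_++\sum_{i\geq2}(j_i-1)_+\leq N-3 .
\]
Interpolation between $H^3$ and $H^N$ now yields
\begin{equation}\label{energy}
\Big|\frac{d}{d\xi}\|v\|_{H^N}^2\Big|\leq C_N(\|v\|_{H^3})\,\|v\|_{H^N}^2 .
\end{equation}

The same estimate holds uniformly for the equations $v_\xi=\Pi\dv F(\Pi v)$, where $\Pi$ is a frequency cutoff. Inequality (\ref{skew}) also controls the difference of two solutions in $L^2$. The standard energy method \cite{MB} then gives, for every lens, a unique solution with $v$ continuous in every $H^N$ on a maximal interval $-T_-<\xi<T_+$. If an end of this interval is finite, $\|v\|_{H^3}$ is unbounded near it. The function $u$ stays positive, because (\ref{hier}) is a continuity equation with a bounded Lipschitz velocity.

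It remains to verify (\ref{loc}) on compact subintervals. Write $v_\xi=Lv+\dv F_2(v)$, where $L$ is a sum of skew-adjoint operators $\partial_jA$ and $F_2$ collects the monomials of degree at least two. Let $\rho=\min(\jx,\Lambda)^{1/2}$. Every term of $\dv F_2$ contains an undifferentiated copy of $v$, so $\|\rho\dv F_2\|_{L^2}\leq C\|\rho v\|_{L^2}$. The commutator $[L,\rho]$ is bounded uniformly in $\Lambda$. Gronwall's inequality and the limit $\Lambda\to\infty$ give $\jx^{1/2}v\in L^2$.

Let $\mathcal D_\nu$ be the class of functions all of whose derivatives are $O(\jx^{-\nu'})$ for every $\nu'<\nu$. Interpolation with the $H^N$ bounds on unit discs shows that $v\in\mathcal D_{1/4}$. Consider a multiplier whose derivatives of each order $j\geq0$ are $O(|k|^{r-j})$ at the origin and $O(|k|)$ at infinity. By dyadic decomposition, it is the product of $(1-\Delta)^2$ and a convolution with a kernel $O(\jx^{-2-r})$. So it maps $\mathcal D_\nu$ to $\mathcal D_{\min(\nu,2+r)}$. This applies to $A$ with $r=0$, and to $e^{\xi L}-1$ and $e^{\xi L}\partial_jA$ with $r=1$.

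If $v\in\mathcal D_\nu$ with $\nu\leq2$, then all monomials belong to $\mathcal D_\nu$, and $F_2$ is a sum of operators $A$ applied to elements of $\mathcal D_{2\nu}$. The formula
\[
v(\xi)=e^{\xi L}v(0)+\int_0^\xi e^{(\xi-\xi')L}\dv F_2(v(\xi'))\,d\xi'
\]
then gives $v\in\mathcal D_{\min(2\nu,3)}$. After four steps $v\in\mathcal D_3$, and each $a_j$ differs from a constant by an element of $\mathcal D_2$. Thus (\ref{loc}) holds with $\kappa=1/2$.

For equation (\ref{dVN}) the continuation criterion can be sharpened in the manner of Beale, Kato and Majda \cite{BKMa}. The highest order terms are a transport term and $uL\partial^\alpha v$, and the others are products of derivatives of $\nabla v$ and $\nabla V$. Calder\'on's theorem and Moser's product inequality give
\[
\Big|\frac{d}{d\xi}\|v\|_{H^3}^2\Big|\leq C\big(\|\nabla v\|_{L^\infty}+\|\nabla V\|_{L^\infty}\big)\|v\|_{H^3}^2 .
\]
A dyadic decomposition gives $\|\nabla V\|_{L^\infty}\leq C+C\|\nabla v\|_{L^\infty}\log(2+\|v\|_{H^3})$. So the $H^3$ norm stays bounded on any finite interval on which $\|\nabla v\|_{L^\infty}$ is integrable. Together with (A), this proves the following.

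\claim{(B)}{For every lens $n_0\geq1$ and every flow (\ref{hier}) with $\deg\Omega\geq3$, both $T_+$ and $T_-$ are finite. The distance $T_+$ obeys (\ref{main}), and $\|u-1\|_{H^3}$ is unbounded near both ends. For the dVN equation,
\[
\int_0^{T_+}\|\nabla u(\cdot,\xi)\|_{L^\infty}\,d\xi=\infty .
\]}

As an example, take a weak lens $n_0=1+\epsilon n_1$ with $n_1\geq0$, and fix $\theta$ with $\psi(\theta)\neq0$. By (\ref{rays}), the ray with incoming data $(\theta,s)$ is deflected by
\[
\theta_+-\theta=\epsilon\,\frac{d}{ds}\int n_1(se_\theta^\perp+\ell e_\theta)\,d\ell+O(\epsilon^2).
\]
The leading term takes both signs. One can therefore choose $\delta$ of order $\epsilon$ with $\mu$ bounded below, while $M=O(\epsilon)$. The two terms in (\ref{main}) are then of the same order, and
\begin{equation}\label{eps}
T_\pm\leq C\epsilon^{-2}.
\end{equation}
This is the order predicted for the dKP equation \cite{MS2} and established for quasilinear waves in the plane \cite{Alinhac}.

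\medskip
Let us now drop the assumption $n_0\geq1$. Suppose that the solution of (\ref{dVN}) issuing from some lens exists for all $\xi\geq0$. A critical arc exists by 1), so (\ref{cover}) applies for large $\xi$. The numbers $c(\alpha_j)$ are conserved and are eventually less than $K/48$. By (\ref{wbound}), each point of $Y$ then lies on a line, of one of the directions $\alpha_j$, along which $\int|n-1|\,d\ell>K/48$. For each $j$ these lines have total width at most $48\|n-1\|_{L^1}/K$. The diameter of $Y$ is at most $CK$, where $C$ depends only on $h$. Comparing with (\ref{area}) and using (\ref{K}), we obtain
\begin{equation}\label{growth}
\|v\|_{L^1}\geq\|n-1\|_{L^1}\geq C^{-1}\xi^2\quad\text{for large }\xi .
\end{equation}

A bounded solution cannot spread so fast. Since $V_{\bar z}=-3u_z$, the density $\eta=u\log u-u+1$ obeys the conservation law
\[
\eta_\xi=2\re\Big[(Vu\log u)_z+\tfrac16(V^2)_{\bar z}\Big].
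\]
If $u$ is bounded for $\xi\geq0$, then $\eta$ is comparable to $v^2$, and the flux is at most $C(v^2+|V|^2)$. Put $E_\nu=\int\jx^\nu\eta\,dx$. The decay $v\in\mathcal D_3$, $V\in\mathcal D_2$ justifies integration by parts for $\nu\leq5/2$. So $E_0$ is constant, and the weighted bound for $B$ together with H\"older's inequality gives
\[
\frac{dE_{5/2}}{d\xi}\leq CE_{3/2}\leq CE_0^{2/5}E_{5/2}^{3/5}.
\]
Hence $\|v\|_{L^1}\leq CE_{5/2}^{1/2}\leq C(1+\xi)^{5/4}$, which contradicts (\ref{growth}). We have proved the following alternative.

\claim{(C)}{For every lens, the solution of the dVN equation either becomes singular at a finite $\xi>0$ or is unbounded on $\xi\geq0$. The same holds for $\xi\leq0$.}

We close with the limits of these results. For the flows (\ref{hier}) the assumption $n_0\geq1$ is needed only to obtain $c\equiv0$. So (B) holds whenever no path between two points of the circle $|x|=R$ is optically shorter than the chord. This covers some lenses with $n_0<1$ in places, such as a small rarefied core inside a dense shell. For the remaining lenses we have not excluded the second possibility in (C). We have also not proved a lower bound matching (\ref{eps}), and the argument does not describe the profile of the singularity.

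\end{document}
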